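\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bm}{\mathbf m}
\newcommand{\bw}{\mathbf w}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
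\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\twt}{{}^\tau\!}
\let\eps=\varepsilon
\let\vhi=\varphi
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Block algebras for $\ell$-compact groups at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fusion systems of homotopy fixed points on $\ell$-compact groups obey
numerical versions of the weight conjectures, although many of them come from
no finite group. We construct algebras whose modules these numbers count. For
every odd prime $\ell$, good or bad, and every simply connected $\ell$-compact
group, we obtain a symmetric order with the local structure of a principal
block. Its number of simple modules is the number of weights, and the
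Ext-algebra of its trivial module is the cohomology of the fixed point space.

For the exotic Aguad\'e groups we also prove Robinson's ordinary weight
conjecture for this order. This accounts for the additional weight and the
$\ell$ additional characters observed by Kessar, Malle and Semeraro. Both
conjectures are obtained as well for a class of fusion systems whose Weyl groups
need not be reflection groups.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}
In this paper we attach algebras to the fusion systems that arise from
$\ell$-compact groups. They have the formal properties of principal blocks of
finite groups, and their representations are counted by the weight conjectures.

Let $\ell$ be an odd prime and $X$ a simply connected $\ell$-compact group with
Weyl group $W$. Let $q$ be a prime power prime to $\ell$, and $\tau$ a
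self-equivalence of $X$ whose class in $\Out(X)$ has finite $\ell'$-order.
Broto and M\o ller \cite{BM07} showed that the space $\twt X(q)$ of homotopy
fixed points of $\tau\psi^q$ is the classifying space of a saturated fusion
system $\cF(\twt X(q))$. For rational $W$ this is the fusion system of a finite
reductive group. In other cases it can be exotic. For $\tau=1$ and
$q\equiv1\pmod\ell$ this happens when $W=G(m,r,n)$ with $r>2$ and $n\ge\ell$,
and for the Aguad\'e groups $G_{29}$ at $\ell=5$ and $G_{34}$ at $\ell=7$.

Any saturated fusion system $\cF$ determines integers $\bw(\cF)$ and
$\bm(\cF,d)$, see \cite{KLLS19}. If $\cF$ belongs to a finite group, then the
weight conjectures of Alperin and Robinson say that these count the simple
modules, and the characters of defect $d$, in the principal block. Kessar, Malle
and Semeraro \cite{KMS} compared these numbers for $\cF(\twt X(q))$ with data
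from the theory of spetses. At very good primes they proved that $\bw(\cF)$ is
the number of irreducible characters of a relative Weyl group. For the Aguad\'e
groups, where $\ell$ is bad, they found $\bw(\cF)=|\Irr(W)|+1$ and an excess of
$\ell$ in $\bm(\cF,2)$.

The principal block in \cite{KMS} is a set of formal characters. The same
authors later introduced a Yokonuma type algebra which serves as a block algebra
when $\ell\nmid|W|$. They point out that it describes only part of the
characters when $\ell$ divides $|W|$, so that a larger algebra is needed
\cite[\S1]{KMS2}. Our aims are to:
\begin{itemize}
\item construct such an algebra at all odd primes;
\item recover the fusion system and its cohomology from it; and
\item prove weight conjectures for its representations.
\end{itemize}

Let $\cO$ be a complete discrete valuation ring of characteristic~$0$, with
maximal ideal $\fm$, algebraically closed residue field $k$ of characteristic
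$\ell$, and field of fractions $K$. We always take $K$ large enough. An
\emph{order} is an $\cO$-algebra $A$, free of finite rank, such that
$K\otimes A$ is semisimple. We write $l(A)$ for the number of simple
$A$-modules. If $A$ has a symmetrising form $\sum_\chi\chi/c_\chi$, then the
\emph{defect} of $\chi\in\Irr(K\otimes A)$ is $\nu_\ell(c_\chi)$, and
$\Irr^d(A)$ is the set of characters of defect~$d$.

Suppose we are given a finite $\ell$-group $S$ and a homomorphism
$S\to A^\times$. For $P\le S$ and an injective homomorphism $\vhi:P\to S$ set
$$A^\vhi:=\{u\in A\mid uy=\vhi(y)u\text{ for all }y\in P\}.$$
The \emph{Brauer quotient} $A(\vhi)$ is the quotient of $A^\vhi$ by
$\fm A^\vhi$ and by the relative traces from proper subgroups of $P$. When
$\vhi$ is the inclusion we write $A^P$, $A(P)$ and $\Br_P:A^P\to A(P)$.

\begin{defn}   \label{def:model}
 Let $\cF$ be a saturated fusion system on $S$. A \emph{block model} for $\cF$
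 is an order $A$ with a homomorphism $S\to A^\times$ such that:
 \begin{itemize}
  \item[(B1)] $A$ is indecomposable and symmetric, and the bimodule map
   $A\otimes_{\cO S}A\to A$ given by multiplication splits;
  \item[(B2)] $A$ has an $\cO$-basis which is permuted by $S\times S$, freely
   by each factor, and $\cF$ is generated by the maps $\vhi$ with
   $A(\vhi)\ne0$;
  \item[(B3)] $A(P)\cong kZ(P)$ for every $\cF$-centric subgroup $P$.
 \end{itemize}
\end{defn}

The principal block of a finite group and its source algebras have these
properties (see \cite{Li18}). Our first result is:

\begin{thmA}[Blocks for $\ell$-compact groups]   \label{thm1}
 Let $\ell$ be odd and let $X,\tau,q$ be as above. Then $\cF=\cF(\twt X(q))$
 has a block model $A$ with a one-dimensional module $k$, such that
 $$l(A)=\bw(\cF)\qquad\text{and}\qquad
   \Ext^*_{k\otimes A}(k,k)\cong H^*(\twt X(q);k).$$
\end{thmA}

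The theorem reduces to simple $X$. If the Weyl group is rational, or is $G_{12}$
at $\ell=3$, we take the principal block of a finite group. The first equality
is then Alperin's conjecture itself. It holds by \cite[Cor.~4.3]{KMS} at very
good primes and by the recent preprint \cite{Op26} in general. This is our only
use of \cite{Op26}, and none of the exotic cases depends on it.

The construction does not require $W$ to be a reflection group. Let $\ell\ge5$,
let $L$ be one of $\SL_\ell(q)$, $\GL_\ell(q)$, $\PSL_\ell(q)$, $\PGL_\ell(q)$
with $q\equiv1\pmod\ell$, and let $D$ be the Sylow $\ell$-subgroup of the
diagonal torus. The group $V=\fS_\ell\times C_{\ell-1}$ acts on $D$, the second
factor by scalars. Let $U\le\fS_\ell$ have order $\ell$. We call $W\le\Aut(D)$
\emph{allowable} if $U$ is a Sylow $\ell$-subgroup of $W$ and $N_W(U)=N_V(U)$.
Then there is a saturated fusion system $\cF_L(W)$ in which $D$ has automiser
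$W$ and the other essential subgroups are those of $L$ (see
Section~\ref{subsec:FW}).

\begin{thmA}[Weight conjectures]   \label{thm2}
 Let $\ell\ge5$ and let $W$ be allowable. Then $\cF=\cF_L(W)$ has a block
 model $A$ with
 $$l(A)=\bw(\cF)\qquad\text{and}\qquad
   |\Irr^d(A)|=\bm(\cF,d)\quad\text{for all }d\ge0.$$
 In particular, this holds for the models in Theorem~\ref{thm1} of the Aguad\'e
 groups $G_{29}$, $G_{31}$ and $G_{34}$ with $\tau=1$ and $q\equiv1\pmod\ell$.
\end{thmA}

The proof locates the discrepancies found in \cite{KMS}. The $\ell$ characters
of defect~$2$ come from the cuspidal characters of $\SL_\ell(q)$. Its cuspidal
simple modules give $\ell$ simple $A$-modules, and the remaining
$|\Irr(W)|-(\ell-1)$ correspond to the simple $kW$-modules. An allowable group
of a different kind is $\GL_2(\ell)$, acting on the $(\ell-2)$nd symmetric power
of its natural module. Simple fusion systems of this shape are classified in
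\cite{COS17}, and most of them are exotic.

Our method is to change the Weyl group of a block of a linear group. The
bimodules given by Harish-Chandra induction and restriction generate a monoidal
category. Modulo an ideal inside its radical, it becomes a category of graded
bimodules for the Weyl group $V$. If $V\le W$ has $\ell'$-index, then $kW$ is
separable over $kV$, and we lift it. A second separable algebra allows us to
replace $V$ by a subgroup first.

The closest earlier results concern $\ell\nmid|W|$. They are Puig's description
of source algebras of Chevalley groups \cite{Pu90}, and the treatment of
Yokonuma algebras in \cite{KMS2} by means of the lifting theorem of
K\"ulshammer--Okuyama--Watanabe \cite{KOW}. Lifting a separable algebra through
the vanishing of its Hochschild cohomology is a standard idea; see \cite{AMS}
for the monoidal setting. Brauer pairs of permutation algebras were used to
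describe fusion systems in \cite{KKM}, and our use of Gelfand--Graev modules
follows \cite{BDK}.

We end with two limitations. The prime $\ell=2$ is not covered. For the
Benson--Solomon systems the relevant intersections of Weyl groups are not
parabolic, and Harish-Chandra induction does not supply the bimodules we would
need. Also, we do not claim that the elements $c_\chi$ reproduce the generic
degrees of a spets. We determine only their valuations, and only in the
situation of Theorem~\ref{thm2}.
\medskip

\noindent\textbf{Structure of the paper:}
Section~\ref{sec:toral} sets up the categories of bimodules, and
Section~\ref{sec:lift} contains the lifting theorem. We apply it to the groups
$G(m,r,n)$ in Section~\ref{sec:GGr} and to allowable groups in
Section~\ref{sec:ell}. The proofs of both theorems are completed in
Section~\ref{sec:end}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
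\section{Toral algebras}   \label{sec:toral}
Fix a finite abelian $\ell$-group $D$. Set $\Omega=\Aut(D)$ and let $J$ be the
radical of $\cO D$. For a collection of modules, $\add$ denotes the category of
summands of their finite direct sums.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The reduction functor}
An $\cO D$-bimodule $Z$ is \emph{monomial} if it is a finite direct sum of
bimodules $\cO Dw\subseteq\cO[D\rtimes\Omega]$ with $w\in\Omega$. Summands of
monomial bimodules are monomial. Set
$$\overline Z:=Z/JZ,\qquad Z^w:=\{z\in Z\mid zd=w(d)z\text{ for all }d\in D\}.$$
If $yw'\in(\cO Dw')^w$ and $w\ne w'$, then $y$ is invariant under multiplication
by a non-trivial subgroup of $D$, so $y\in J$. Hence $\overline Z$ is the direct
sum of the images of the $Z^w$. This is a natural $\Omega$-grading.

\begin{defn}
 A \emph{toral algebra of type} $V\le\Omega$ is an indecomposable symmetric
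 order $B$, with a homomorphism $D\to B^\times$ and an idempotent $e\in B^D$,
 such that $B$ is free over $\cO D$ on each side, $eBe$ is monomial, and
 $\overline{eBe}\cong kV$ as graded algebras.
\end{defn}

Let $(B,e)$ and $(B',e')$ be toral of types $V$ and $V'$. A $(B,B')$-bimodule
$Y$ is \emph{admissible} if it is finitely generated projective on each side and
$$Ye'\in\add\{Be\otimes_{\cO D}\cO Dw\mid w\in\Omega\},\qquad
  eY\in\add\{\cO Dw\otimes_{\cO D}e'B'\mid w\in\Omega\}$$
as bimodules. Admissibility is preserved by sums, summands, tensor products and
the duality $Y^*=\Hom_\cO(Y,\cO)$. For admissible $Y$ the bimodule $eYe'$ is
monomial, and we define the graded $(kV,kV')$-bimodule
$$\Psi(Y):=\overline{eYe'}.$$
Since $eY\in\add(e'B')$, the natural map
$eYe'\otimes_{e'B'e'}e'N\to eY\otimes_{B'}N$ is an isomorphism for every
$B'$-module $N$. Thus, with $\Psi_0(N):=e'N/Je'N$, we have natural isomorphisms
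\begin{equation}   \label{eq:monoidal}
 \Psi(Y\otimes_{B'}Y')\cong\Psi(Y)\otimes_{kV'}\Psi(Y'),\qquad
 \Psi_0(Y\otimes_{B'}N)\cong\Psi(Y)\otimes_{kV'}\Psi_0(N).
\end{equation}
They are compatible with associativity, and the first respects gradings.
Morphisms of graded bimodules will always preserve degrees.

Our examples come from linear groups. Given $m\mid\ell-1$ and $a\ge1$, choose by
Dirichlet's theorem a prime $p$ of order $m$ modulo $\ell$ with
$\nu_\ell(p^m-1)=a$. Until Section~\ref{sec:end} we take $q=p^m$; the fusion
systems in question depend on $q$ only through $a$. The automorphism
$\sigma:x\mapsto x^p$ of $\FF_q$ acts on the Sylow $\ell$-subgroup of
$\FF_q^\times$ as a scalar of order~$m$.

Let $H$ be either a standard (block diagonal) Levi subgroup of $\GL_n(q)$, or
$L\rtimes\langle\sigma\rangle$ with $L$ as in Theorem~\ref{thm2} and $m=\ell-1$.
Let $T$ be the diagonal torus and $D$ its Sylow $\ell$-subgroup. Then
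$C_H(D)=T$, so $V:=N_H(T)/T$ is a subgroup of $\Omega$. Write the upper
triangular subgroup as $Q\rtimes D$ with $Q$ an $\ell'$-group, and set
$e=|Q|^{-1}\sum_{y\in Q}y$.

\begin{lem}   \label{lem:group}
 The idempotent $e$ lies in the principal block $B$ of $\cO H$, and $(B,e)$ is
 toral of type $V$. Moreover $\Br_D(e)$ is the identity of $B(D)\cong kD$.
\end{lem}

\begin{proof}
By the Bruhat decomposition, $e\cO He=\bigoplus_{v\in V}\cO D\,e\dot ve$ is
monomial, and its reduction has one-dimensional graded pieces. The augmentation
sends every $e\dot ve$ to $1$, so the reduction is $kV$. A block idempotent $b$
gives a central idempotent $be$ of degree $1\in V$, whence $be\in\{0,e\}$. As
$e$ has augmentation~$1$, it lies in $B$. Finally, $\Br_D(e)$ is the principal
block idempotent of $kT$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Induction systems}

\begin{defn}   \label{def:system}
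 An \emph{induction system} consists of finitely many toral algebras $B_M$ of
 types $V_M$, integers $\rk M\ge0$, and full subcategories $\cY(M,M')$ of
 admissible $(B_M,B_{M'})$-bimodules, subject to the following conditions.
 \begin{itemize}
  \item[(a)] These categories contain the $B_M$, have finitely many
   indecomposable objects up to isomorphism, and are closed under sums,
   summands, tensor products and duals.
  \item[(b)] Every indecomposable $Y\in\cY(M,M')$ is of one of two kinds.
   Either it is a summand of $Y_1\otimes Y_2$ with $Y_1\in\cY(M,N)$,
   $Y_2\in\cY(N,M')$ and $\rk N<\max(\rk M,\rk M')$. Or else $\Psi(Y)=kV_Mw$
   for some $w\in\Omega$, and $Y\cong B_M$ if $M=M'$ and $w\in V_M$.
 \end{itemize}
\end{defn}

\begin{exmp}   \label{ex:two}
 Any toral algebra $(B,e)$ belongs to an induction system with two members,
 $B$ of rank~$1$ and $\cO D$ of rank~$0$. It is generated by $Be$, $eB$ and the
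 $\cO Dw$. The conditions hold because $eB\otimes_BBe=eBe$ is monomial. We
 abbreviate $Be\otimes_{\cO D}\cO Dw\otimes_{\cO D}eB$ to $[w]_B$. Thus
 $\Psi([w]_B)=kV\otimes w\otimes kV$ is the free graded bimodule on a generator
 of degree $w$.
\end{exmp}

\begin{exmp}   \label{ex:GL}
 Let $M$ run over the standard Levi subgroups of $\GL_n(q)$, with $B_M$ the
 principal block and $\rk M$ the semisimple rank. As $\ell\mid q-1$, the block
 $B_M$ is the only unipotent block of $M$ \cite{FS82}. So Harish-Chandra
 induction and restriction preserve these blocks \cite[Thm.~9.12]{CE04}. For
 $N\le M$ let $R_N^M$ be the $(B_M,B_N)$-bimodule giving Harish-Chandra
 induction.

 Let $G(m,1,n)=\langle\sigma\rangle\wr\fS_n$ act $\FF_p$-linearly on $\FF_q^n$.
 It acts faithfully on $D$ by conjugation. An element $x$ of this group with
 $xN'x^{-1}=N$ defines a $(B_N,B_{N'})$-bimodule $B_Nx$. Set
 $$\cY(M,M')=\add\big\{R_N^M\otimes B_Nx\otimes(R_{N'}^{M'})^*\big\}.$$
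 The Mackey formula \cite[Thm.~1.7]{CE04} writes
 $(R_{N_1}^M)^*\otimes R_{N_2}^M$ as a direct sum of such bimodules, with $x$
 running over representatives of $V_{N_1}\backslash V_M/V_{N_2}$. Together with
 transitivity of induction it gives admissibility and condition~(a).
 Condition~(b) is clear. Here $\Psi(R_N^M)=kV_M$.
\end{exmp}

\begin{prop}   \label{prop:full}
 In an induction system, $\Psi$ is full on each $\cY(M,M')$ and sends no
 non-zero object to zero. Hence its kernel lies in the radical, it reflects
 isomorphisms, and every summand of $\Psi(Y)$ lifts to a summand of $Y$.
\end{prop}

\begin{proof}
The algebras are symmetric, so tensoring with $Y^*$ is both left and right
adjoint to tensoring with $Y$. By \eqref{eq:monoidal}, $\Psi$ preserves these
adjunctions.

Let $Y\in\cY(M,M')$ be indecomposable. We show $\Psi(Y)\ne0$ by induction on
$\rk M+\rk M'$. This is clear for the second kind in
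Definition~\ref{def:system}(b). So let $Y$ be a summand of $Y_1\otimes Y_2$,
where by symmetry $\rk N<\rk M$. By adjunction $Y_1^*\otimes Y\in\cY(N,M')$ is
non-zero. By induction $\Psi(Y_1^*)\otimes\Psi(Y)\ne0$, so $\Psi(Y)\ne0$.

For fullness it suffices, by adjunction, to show that
$\Hom(B_M,Y)\to\Hom(kV_M,\Psi(Y))$ is surjective for indecomposable
$Y\in\cY(M,M)$. We use induction on $\rk M$. For the first kind we may replace
$Y$ by $Y_1\otimes Y_2$. The isomorphisms
$$\Hom(B_M,Y_1\otimes Y_2)\cong\Hom(Y_1^*,Y_2)\cong\Hom(B_N,Y_2\otimes Y_1)$$
commute with $\Psi$, so induction applies. For the second kind,
$\Hom(kV_M,kV_Mw)$ is zero unless $w\in V_M$. In that case $Y\cong B_M$ and the
space is spanned by the identity.

The remaining assertions follow from the Krull--Schmidt theorem and the lifting
of idempotents.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
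\section{Changing the Weyl group}   \label{sec:lift}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The lifting theorem}
An algebra $A$ is \emph{separable} over $B$ if there is an element
$c=\sum c_1\otimes c_2\in A\otimes_BA$ which commutes with $A$ and satisfies
$\sum c_1c_2=1$. This property is transitive.

\begin{thm}   \label{thm:lift}
 Let $(B,e)$ be a toral algebra of type $V$ in an induction system, and let
 $\cY$ be the corresponding category of $B$-bimodules. Let $\bar A$ be one of
 the following graded algebras:
 \begin{itemize}
  \item[(a)] $kW$, where $V\le W\le\Omega$ and $\ell\nmid|W:V|$;
  \item[(b)] $k^{V/V_1}\rtimes V$, where $V_1\le V$ is self-normalising and the
   algebra of functions $k^{V/V_1}$ has degree $1\in V$.
 \end{itemize}
 Suppose that $\bar A\in\add\Psi(\cY)$ as a graded $kV$-bimodule. Then there is
 an indecomposable symmetric order $A$ with a unital homomorphism $B\to A$,
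 such that $A\in\cY$, $A$ is separable over $B$, and $\Psi(A)\cong\bar A$ as
 graded algebras.
\end{thm}

\begin{proof}
The algebra $\bar A$ is a Frobenius extension of $kV$. In~(a) the Frobenius form
$\bar t:\bar A\to kV$ is the projection, with Casimir element
$\sum_{w\in W/V}w\otimes w^{-1}$. In~(b) let $\delta_x$, $x\in V/V_1$, be the
primitive idempotents of $k^{V/V_1}$. Then $\bar t(\delta_xv)=v$, with Casimir
element $\sum_x\delta_x\otimes\delta_x$. In both cases multiplication sends the
Casimir element to a non-zero scalar, so $\bar A$ is separable over $kV$.

By Proposition~\ref{prop:full} we can choose $A\in\cY$ with $\Psi(A)=\bar A$,
and lifts
$$\mu:A\otimes A\to A,\qquad\eta:B\to A,\qquad c:B\to A\otimes A$$
of the multiplication, the unit and the separability element. All tensor
products are over $B$. Let $I$ be the kernel of $\Psi$, and $I^n$ its $n$th
power under composition. These ideals are stable under tensoring with identity
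maps. Since $\cY$ has an additive generator and $I$ lies in the radical, $I^n$
tends to zero $\fm$-adically on each Hom-space.

We first make $\mu$ associative. Suppose that
$\alpha=\mu(\mu\otimes1)-\mu(1\otimes\mu)$ lies in $I^n$, as it does for $n=1$.
The groups $(I^n/I^{n+1})(A^{\otimes i},A)$ form a complex under the Hochschild
differential $\partial$ defined by $\mu$, because $\mu$ is associative modulo
$I$. The pentagon identity gives $\partial\alpha=0$. Define $h$ by
$$(hf)(x_1,\dots,x_{i-1})=\sum c_1f(c_2,x_1,\dots,x_{i-1}).$$
The unit and separability identities hold modulo $I$, so
$\partial h+h\partial=1$ in positive degrees. Hence
$\alpha\equiv\partial(h\alpha)$ modulo $I^{n+1}$. The associator of
$\mu+h\alpha$ is congruent to $\alpha-\partial(h\alpha)$ modulo $I^{2n}$, and so
lies in $I^{n+1}$. Iterating and passing to the limit gives an associative
$\mu$.

The map $\la=\mu(\eta\otimes1)$ is congruent to $1$ modulo $I$, hence
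invertible, and it commutes with right multiplication. So $\la^{-1}\eta$ is a
left unit. Similarly there is a right unit, and the two agree. Thus $A$ is an
algebra with a unital map $B\to A$.

Next lift $\bar t$ to $t:A\to B$. The map $A\to\Hom_B(A,B)\cong A^*$ adjoint to
$t\mu$ becomes an isomorphism under $\Psi$, so it is an isomorphism. Thus $A$ is
a Frobenius extension of $B$. Multiplication sends its Casimir element to a
central element whose reduction is a non-zero scalar, that is, to a central
unit. Dividing by this unit gives a separability element, which we again call
$c$. In particular $K\otimes A$ is semisimple. Central elements of degree~$1$ in
$\bar A$ are scalars, so $A$ is indecomposable.

It remains to show that $A$ is symmetric. Let $s$ be the composite of $t$ with
a symmetrising form of $B$. It is non-degenerate, so $s(xy)=s(y\rho(x))$ for an
automorphism $\rho$ of $A$, and $\rho$ fixes $B$ pointwise. We claim that
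$\Psi(\rho)=1$. In~(b), $\Psi(\rho)$ permutes the $\delta_x$ equivariantly, and
so fixes them since $V_1$ is self-normalising.

In~(a) we have $\Psi(\rho)(w)=\xi(w)w$ for a linear character $\xi$ of $W$. The
element $\hat D=\sum_{d\in D}de$ is central in $eAe$, and $z\mapsto s(\hat Dz)$
induces a form $\bar s$ on $kW$ with $\bar s(xy)=\bar s(y\Psi(\rho)(x))$. This
form is non-degenerate, because $\hat Dz\in\fm\,eAe$ only if $z\in J\,eAe$.
Taking $y=\sum_{w\in W}w$, for which $\bar s(y)\ne0$, gives $\xi=1$.

Now $u=\sum c_1\rho(c_2)$ satisfies $xu=u\rho(x)$ for all $x\in A$. It commutes
with $B$ and reduces to $1$, so it is a unit. Then $x\mapsto s(xu)$ is a
symmetrising form.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The trivial module and its cohomology}

\begin{lem}   \label{lem:trivial}
 Let $B$ be as in Lemma~\ref{lem:group}, in one of the induction systems of
 Examples~\ref{ex:two} and~\ref{ex:GL}, and let $A$ be given by
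 Theorem~\ref{thm:lift}(a). Then there is a homomorphism $\eps:A\to k$ which
 induces the augmentation on $B$ and on $\overline{eAe}=kW$.
\end{lem}

\begin{proof}
As a $B$-module, $N_0=A\otimes_Bk$ lies in $\add\{k[H/P]\}$, where $P$ runs over
the standard parabolic subgroups (just $P=QD$ for Example~\ref{ex:two}). The
module $k[H/P]$ is generated by a vector fixed by $e$, and
$e\,k[H/P]\cong k[V/V_P]$ by the Bruhat decomposition. So every summand $N$ of
$N_0$ satisfies $N=BeN$ and $N^H=(eN)^V$.

Now $eN_0=k[W/V]$, and the sum $z$ of all cosets is therefore fixed by $H$.
Hence there is an $A$-endomorphism of $N_0$ sending $1\otimes1$ to $z/|W:V|$.
On $eN_0$ it is a projection onto $kz$. By Fitting's lemma, the image of a large
power of it is an $A$-summand $N$ with $eN=kz$. Then $N=Bz=kz$ affords $\eps$.
\end{proof}

The next lemma is the usual stable elements argument.

\begin{lem}   \label{lem:ext}
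 Suppose that $A$ satisfies {\rm(B1)} and {\rm(B2)} for $\cF$, and let
 $\eps:A\to k$ be a homomorphism. If $\cF$ is generated by the maps $\vhi$ with
 $\eps(A^\vhi)\ne0$, then restriction identifies $\Ext^*_{k\otimes A}(k,k)$
 with the ring of $\cF$-stable elements of $H^*(S,k)$.
\end{lem}

\begin{proof}
By (B1), the map $\pi:A\otimes_{\cO S}k\to k$ has an $A$-linear section
$\iota$, so restriction is injective. Multiplication by $u\in A^\vhi$ is a
natural transformation from restriction to $P$ to restriction along $\vhi$. It
is invertible on $k$ when $\eps(u)\ne0$. Hence restricted classes are stable.

Conversely, let $\beta\in H^*(S,k)$ be stable, and consider the class
$\pi\circ(A\otimes\beta)\circ\iota$. By (B2), its restriction to $S$ is a sum,
over the $S\times S$-orbits on a basis, of terms
$\la_i\Tr_{P_i}^S(\vhi_i^*\beta)$. Here $\vhi_i$ lies in $\cF$, and
$\la_i\in k$ does not depend on $\beta$. By stability the sum is
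$\big(\sum_i\la_i|S:P_i|\big)\beta$. The case $\beta=1$ shows that the scalar
is~$1$.
\end{proof}

Note that $\eps$ vanishes on proper relative traces, so $\eps(A^\vhi)\ne0$
implies $A(\vhi)\ne0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generalised Grassmannians}   \label{sec:GGr}
Let $W=G(m,r,n)$ with $r\mid m\mid\ell-1$, $m\ge2$ and $n\ge\ell$. Let $X$ be
the corresponding $\ell$-compact group and $\cF=\cF(X(q))$. We use the induction
system of Example~\ref{ex:GL}, with $H=\GL_n(q)$, $B=B_H$ and $V=\fS_n$. Both
$H$ and $W$ lie in $\GL_{mn}(p)$. There $H$ is the centraliser of the group $Z$
of scalars of order $\ell$. Let $S\le D\rtimes V$ be a Sylow $\ell$-subgroup.

Every double coset of $V$ in $W$ has a representative
$x=(\sigma^{i_1},\dots,\sigma^{i_n})$ with $0\le i_1\le\dots\le i_n<m$. Then
$M_x=H\cap x^{-1}Hx$ is a standard Levi subgroup normalised by $x$, and its Weyl
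group is $V\cap xVx^{-1}$. Hence
$$Y_x:=R_{M_x}^H\otimes B_{M_x}x\otimes(R_{M_x}^H)^*\quad\text{satisfies}\quad
  \Psi(Y_x)=k[VxV].$$
So Theorem~\ref{thm:lift}(a) gives an algebra $A$ with $\overline{eAe}=kW$ and
$A\cong\bigoplus_xY_x$ as a $B$-bimodule.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The local structure}

\begin{lem}   \label{lem:GGr fusion}
 The system $\cF$ is generated by the conjugation maps $c_g:P\to S$ with
 $P\le S$ and $g\in HWH$.
\end{lem}

\begin{proof}
By a theorem of Ruiz (see \cite[Prop.~7.8 and~7.10]{KMS}), $\cF$ is the
subsystem of $\cF_S(\GL_{mn}(p))$ generated by the morphisms between centric
subgroups that agree on $Z$ with an element of $W$. These are the $c_g$ with
$g\in WH$.

A subgroup containing $Z$ has the same centraliser in $H$ and in $\GL_{mn}(p)$.
So $\cF_S(H)\subseteq\cF$ by Alperin's fusion theorem. Each $x$ as above
normalises a Sylow $\ell$-subgroup of $M_x$ containing $D$, and a permutation
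conjugates this to a centric subgroup of $S$. Every $c_g$ with $g\in HxH$ is a
composite of $H$-conjugations and a restriction of the resulting automorphism.
Hence it lies in $\cF$.
\end{proof}

\begin{prop}   \label{prop:GGr model}
 The algebra $A$ is a block model for $\cF$, and Lemma~\ref{lem:ext} applies
 to it.
\end{prop}

\begin{proof}
Since $B$ is separable over $\cO S$, (B1) follows from Theorem~\ref{thm:lift}.
The bimodule $Y_x$ is a summand of the permutation bimodule $\cO[HxH]$. So $A$
has a basis as in (B2), and $A(\vhi)\ne0$ implies that $\vhi$ lies in $\cF$.

Let $\eps$ be given by Lemma~\ref{lem:trivial}. The natural generator $u_x$ of
$Y_x$ satisfies $u_xy=(xyx^{-1})u_x$ for $y\in M_x$. Also $eu_xe$ reduces to a
non-zero multiple of $x\in kW$, so $\eps(u_x)\ne0$. For $g=hxh'$ the element
$hu_xh'$ shows that $\eps(A^{c_g})\ne0$. With Lemma~\ref{lem:GGr fusion} this
gives (B2) and the hypothesis of Lemma~\ref{lem:ext}.

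If $P$ is centric then $Z\le P$, and no element of $HxH$ centralises $P$ unless
$x=1$. So $A(P)=B(P)\cong kZ(P)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Counting simple modules}

\begin{prop}   \label{prop:GGr count}
 We have $l(A)=|\Irr(W)|=\bw(\cF)$.
\end{prop}

\begin{proof}
The second equality is \cite[Thm.~1]{KMS}. Let $\Gamma_M$ be the component in
$B_M$ of the Gelfand--Graev module of $M$. It is projective, and its
Harish-Chandra restriction to $N$ is $\Gamma_N$ \cite[Ch.~14]{DM}. In
particular $e\Gamma_H\cong\cO D$. So $\Psi_0(\Gamma_H)$ is a linear character
$\xi$ of $\fS_n$, and $\Psi_0(R_M^H\otimes\Gamma_M)=\Ind_{V_M}^V\xi$.

By adjunction and the Mackey formula, a Hom-space between two modules
$R_M^H\otimes\Gamma_M$ is a direct sum of spaces $\End(\Gamma_N)$, compatibly
with $\Psi_0$. Each of these maps onto $\End(\xi)=k$. So $\Psi_0$ is full on
$\add\{R_M^H\otimes\Gamma_M\}$. The modules $\Ind_{V_M}^V\xi$ have
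$|\Irr(\fS_n)|$ different indecomposable summands, the twists of the Young
modules \cite{Ja83}. Also $l(B)=|\Irr(\fS_n)|$ \cite{FS82}. It follows that this
category contains all projective $B$-modules, and that $\Psi_0$ kills none of
them.

The projective $A$-modules are the summands of the modules $A\otimes_BN$ with
$N$ projective. As
$\Hom_A(A\otimes N,A\otimes N')=\Hom_B(N,A\otimes N')$, we see from
\eqref{eq:monoidal} that $\Psi_0$ is a full functor from projective $A$-modules
to $kW$-modules which kills no non-zero object. Since $\xi$ extends to $W$,
$l(A)$ is the number of different indecomposable summands of the modules
$\Ind_{V_M}^Wk$.

Write $W=W_0\rtimes\fS_n$, with $W_0$ an abelian $\ell'$-group. Let $G_\theta$
be the stabiliser in $\fS_n$ of $\theta\in\Irr(W_0)$. By Clifford theory, the
summands lying over $\theta$ correspond to those of the modules
$\Res_{G_\theta}\Ind_{V_M}^Vk$. The group $G_\theta$ has a normal Young subgroup
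$G_0$ with cyclic quotient of order dividing $r$. By the Mackey formula, the
summands in question are those of the modules induced to $G_\theta$ from the
Young modules of $G_0$. These Young modules and $\Irr(G_0)$ are labelled by the
same multipartitions, equivariantly for $G_\theta$. Clifford theory for the
cyclic $\ell'$-quotient now shows that there are $|\Irr(G_\theta)|$ summands.
Summing over the orbits of $\theta$ gives $|\Irr(W)|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl groups with Sylow subgroups of order $\ell$}   \label{sec:ell}
Let $\ell\ge5$ and let $L$, $D$, $U$, $V$ be as in the introduction. Let
$H=L\rtimes\langle\sigma\rangle$ and $(B,e)$ be as in Lemma~\ref{lem:group}.
Embed $\fS_\ell$ in $L$ by multiplying each permutation matrix by its sign. Then
$D\rtimes V\le H$, and $S=D\rtimes U$ is a Sylow $\ell$-subgroup of $H$. Its
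only abelian subgroup of index $\ell$ is $D$. Set $V_0=N_V(U)$, so that
$V_0/U\cong C_{\ell-1}\times C_{\ell-1}$. Fix an allowable group $W$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The fusion systems}   \label{subsec:FW}
The centric radical subgroups of $\GL_\ell(q)$ and $\SL_\ell(q)$ are listed in
\cite[\S3]{BM07}, and those of the other two groups are their images. Apart from
$S$ and $D$ they form a set $\cE$ of subgroups $E$ with
$\Out_L(E)=\SL_2(\ell)$, of the isomorphism type given in Table~\ref{tab}.

For $\GL_\ell$ and $\PGL_\ell$ the set $\cE$ is a single class. In the other two
cases there are $\ell$ classes, permuted regularly by the diagonal
automorphisms. Since $\sigma$ acts on $\FF_q^\times/(\FF_q^\times)^\ell$ as a
primitive root, it fixes one of these classes and permutes the others regularly.
This gives the third column of the table, which has one entry for each
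$H$-class. The last two columns are explained in Lemma~\ref{lem:cusp}.

\begin{table}[htb]
\caption{Subgroups in $\cE$ and representations killed by $e$}   \label{tab}
$\begin{array}{c|cc|cc}
 L& E& \Out_H(E)& \text{simple modules}& \text{characters}\\ \hline
 \SL_\ell(q)& \ell_+^{1+2}& \GL_2(\ell),\ \SL_2(\ell)& \ell&
   \ell\text{ of defect }2\\
 \GL_\ell(q)& C_{\ell^a}*\ell_+^{1+2}& \GL_2(\ell)& \ell-1&
   \ell^{a-1}\text{ of defect }a+1\\
 \PSL_\ell(q)& C_\ell^2& \GL_2(\ell),\ \SL_2(\ell)& \ell& 0\\
 \PGL_\ell(q)& C_\ell^2& \GL_2(\ell)& \ell-1& 0\\
\end{array}$
\end{table}

Let $\cF_L(W)$ be the fusion system on $S$ generated by $\cF_S(D\rtimes W)$ and
the groups $\Aut_H(E)$ for $E\in\cE$. Thus $\cF_L(V)=\cF_S(H)$.

\begin{lem}
 The system $\cF=\cF_L(W)$ is saturated. Its centric radical subgroups lie in
 $\{S,D\}\cup\cE$, and their outer automisers are $V_0/U$, $W$ and $\Out_H(E)$
 respectively.
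\end{lem}

\begin{proof}
Set $G=D\rtimes W$. By \cite[Prop.~5.1]{BLO06}, enlarging $\Out_G(E)$ to a group
$\Delta_E$, for a set of subgroups $E$ none of which is conjugate into another,
gives a saturated system under the following conditions: $E$ is centric in $G$;
no proper subgroup of $E$ is centric in the new system or essential in $G$; and
$\Out_G(E)$ is strongly $\ell$-embedded in $\Delta_E$.

Here $DE=S$, so $G$-fusion of the groups $E$ takes place in $D\rtimes V_0$.
Hence $E$ is centric, and $\Out_G(E)$ is a Borel subgroup of $\Out_H(E)$. A
proper subgroup of $E$ containing $Z(S)$ is $\Aut_H(E)$-conjugate to a proper
subgroup of $D$, and essential subgroups of $G$ contain $D$. So the conditions
hold. If a subgroup lies neither in $D$ nor in a member of $\cE$, then all its
$\cF$-automorphisms extend to $S$. This gives the remaining assertions.
\end{proof}

\begin{exmp}
 The groups $V_0$ and $V$ are allowable. Now let $L=\SL_\ell(q)$ and $a=1$. Then
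 $U$ acts on $D\cong\FF_\ell^{\ell-1}$ with a single Jordan block, and
 $N_{\GL(D)}(U)$ has a normal Sylow $\ell$-subgroup of index $(\ell-1)^2$. By
 the Schur--Zassenhaus theorem, any $W\le\GL(D)$ with Sylow subgroup $U$ and
 $|N_W(U):U|=(\ell-1)^2$ is conjugate to an allowable group. This applies to
 $\GL_2(\ell)$ acting on the $(\ell-2)$nd symmetric power.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The construction}
We pass from $V$ down to $V_1:=V\cap W$, and then up to $W$.

As $V_1\ge N_V(U)$, the group $V_1$ is self-normalising in $V$, and $U$ has a
single fixed point on $V/V_1$. So $k[V/V_1]$ is the sum of $k$ and a projective
module. A graded $kV$-bimodule supported on $V$ is determined by its part of
degree~$1$, with $V$ acting by conjugation. For $\Psi([1]_B)$ this part is the
regular module. Hence Theorem~\ref{thm:lift}(b) applies in the system of
Example~\ref{ex:two}. It gives an algebra $C$ with
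\begin{equation}   \label{eq:C}
 \overline{eCe}=k^{V/V_1}\rtimes V,\qquad C=B\oplus Y,\quad Y\in\add([1]_B).
\end{equation}
Lift the $\delta_x$ to orthogonal idempotents $e_x\in(eCe)^D$ with sum $e$, and
let $e_1$ be the one for the trivial coset. Then $(C,e_1)$ is toral of type
$V_1$. The $e_x$ are primitive in $C^D$ and conjugate in $eCe$.

For $w\in W\setminus V_1$, the group $V_1\cap wV_1w^{-1}$ has order prime to
$\ell$, because $V_1\ge N_W(U)$. So $k[V_1wV_1]$ is a summand of $\Psi([w]_C)$.
Now Theorem~\ref{thm:lift}(a) gives an algebra $\tilde A$ with
\begin{equation}   \label{eq:A}
 \overline{e_1\tilde Ae_1}=kW,\qquad\tilde A=C\oplus Y',\quad
 Y'\in\add\{[w]_C\mid w\in W\}.
\end{equation}
Both $C$ and $\tilde A$ are $\ell$-permutation bimodules for $H$. If $P\le S$ is
not $H$-conjugate into $D$, then
\begin{equation}   \label{eq:local}
 \tilde A(P)=C(P)=B(P).
\end{equation}
In particular $C(S)\cong kZ(S)$ is local. Choose a primitive idempotent
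$j\in C^S$ with $\Br_S(j)=1$, and set
$$A:=j\tilde Aj.$$

To find the fusion system of $A$ we use the Brauer pairs of $C$, that is, the
pairs $(P,f)$ with $f$ a block idempotent of $C(P)$. Brou\'e and Puig proved the
following for permutation algebras (see \cite[\S IV.2]{AKO11}). Given $(R,f)$
and $P\le R$, there is a unique block $f'$ of $C(P)$ such that
$\Br_P(i)\in f'C(P)$ for all primitive idempotents $i\in C^R$ with
$\Br_R(i)f\ne0$. The resulting relation $(P,f')\le(R,f)$ is transitive and
$H$-equivariant. For $P\le S$ define $f_P$ by $(P,f_P)\le(S,1)$. Thus
$\Br_P(j)\in f_PC(P)$.

\begin{lem}   \label{lem:pairs}
 We have $f_D=\Br_D(e_1)=\Br_D(j)$. If $h\in H$ and $P,P'\le S$ satisfy
 ${}^h(P,f_P)=(P',f_{P'})$, then $c_h:P\to P'$ lies in $\cF_L(V_1)$.
\end{lem}

\begin{proof}
By \eqref{eq:C}, for $x,y\in V/V_1$ we have
\begin{equation}   \label{eq:corner}
 e_xCe_y\cong\bigoplus_{v\in V,\ vy=x}\cO Dv.
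\end{equation}
As $\Br_D(e)=1$, the blocks of $C(D)$ are the $\Br_D(e_x)$, each with block
algebra $kD$. They are permuted by $N_H(D)$ as the points of $V/V_1$. The block
$f_D$ is $S$-stable, so it is $\Br_D(e_1)$. It equals $\Br_D(j)$ since $kD$ is
local.

By \eqref{eq:local}, $C(S)$ and $C(E)$ are local for $E\in\cE$. So restrictions
of elements of $\Aut_H(S)$ and $\Aut_H(E)$ preserve the pairs $(P,f_P)$, and they
lie in $\cF_L(V_1)$. By Alperin's fusion theorem for $H$ we may therefore assume
that $P,P'\le D$. As $D$ is abelian and weakly closed, $h\in\dot vC_H(P)$ for
some $v\in V$. The group $C_H(P)$ acts on $C(P)$ by inner automorphisms. Hence
$\Br_P(e_x)$ lies in the block $f_P$ both for $x=V_1$ and for $x=v^{-1}V_1$. It
suffices to show that these two cosets are in the same $C_V(P)$-orbit, since
then $c_h$ is induced by an element of $V_1$.

Let $M\trianglelefteq C_H(P)$ be the Levi subgroup of $L$ generated by $T$ and
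the root subgroups centralising $P$. If $M=L$, then $C_V(P)\ge\fS_\ell$ is
transitive on $V/V_1$. Otherwise $D$ is a Sylow $\ell$-subgroup of $M$. Then
$\Tr_D^M(\Br_P(e))$ is central in $kM$ and has non-zero augmentation. So it is
invertible in the principal block of $kM$, and hence in $B(P)$ and in $C(P)$.
Thus $\Br_P(e)$ generates $C(P)$ as a two-sided ideal, and the blocks of $C(P)$
correspond to those of $(eCe)(P)$. By \eqref{eq:corner}, $(e_xCe_y)(P)=0$ unless
$x$ and $y$ are in the same $C_V(P)$-orbit. So different orbits give different
blocks, as required.
\end{proof}

\begin{prop}   \label{prop:model}
 The algebra $A$ is a block model for $\cF=\cF_L(W)$, and it is Morita
 equivalent to $\tilde A$.
\end{prop}

\begin{proof}
The algebra $C^H=\Hom(B,C)$ is local by Proposition~\ref{prop:full}, since
$(k^{V/V_1})^V=k$. The element $u=\Tr_S^H(j)$ has $\Br_S(u)=|N_H(S):S|\ne0$, so
it is a unit. Hence
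$$\sum_{h\in H/S}u^{-1}hj\otimes jh^{-1}\in\tilde Aj\otimes_{\cO S}j\tilde A$$
commutes with $B$ and has product $1$. Averaging it with a separability element
of $\tilde A$ over $B$ gives such an element commuting with $\tilde A$. So
$\tilde Aj\otimes_{\cO S}j\tilde A\to\tilde A$ is a split surjection. This gives
the Morita equivalence and (B1).

Suppose that one of the bimodules $jCj$, $jCe_1$, $e_1Cj$ has a non-zero Brauer
quotient at $\vhi:P\to P'$. By \eqref{eq:C}, $\vhi=c_h$ for some $h\in H$. Both
$j$ and $e_1$ have their Brauer images in the blocks $f_P$, so
${}^hf_P=f_{P'}$. By Lemma~\ref{lem:pairs}, $\vhi$ lies in $\cF$. By
\eqref{eq:A}, $A$ is a summand of a sum of copies of $jCj$ and of bimodules
$jCe_1\otimes_{\cO D}\cO Dw\otimes_{\cO D}e_1Cj$ with $w\in W$. So $A$ has a
basis as in (B2), and $A(\vhi)\ne0$ implies that $\vhi$ lies in $\cF$.

Conversely, $A(\vhi)=B(\vhi)\ne0$ for $\vhi$ in $\Aut_H(S)$ or $\Aut_H(E)$. For
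$w\in W$, Lemma~\ref{lem:pairs} and \eqref{eq:A} give
$A(w)=(e_1\tilde Ae_1)(w)\cong kD$. These maps generate $\cF$, which proves
(B2). The case $w=1$ is (B3) for $D$.

Finally let $P\ne D$ be $\cF$-centric. By Alperin's fusion theorem, $P$ is not
$H$-conjugate into $D$, and its $H$-conjugates in $S$ are $\cF$-conjugates. So
$P$ is centric in $H$, and \eqref{eq:local} gives $A(P)=B(P)\cong kZ(P)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Simple modules and characters}
We count in $\tilde A$, where $e$ and $e_1$ generate the same ideal. We use two
standard facts on symmetric orders (see \cite[\S\S7.1, 7.2]{GP}). First, if a
lattice $N$ affords $\chi$, then $c_\chi\cO$ is the set of scalars whose action
on $N$ factors through a projective module. Second, cutting by an idempotent $i$
with $\chi(i)\ne0$ does not change $c_\chi$.

\begin{lem}   \label{lem:cusp}
 The numbers of simple modules and of irreducible characters of $\tilde A$
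 killed by $e$, and the defects of these characters, are as in Table~\ref{tab}.
\end{lem}

\begin{proof}
If $N$ is a $B$-module with $eN=0$, then $\tilde A\otimes_BN=N$ by \eqref{eq:C}
and \eqref{eq:A}. So $\tilde A$ and $B$ have the same modules killed by $e$. By
adjunction these have the same stable endomorphisms over both algebras. It
therefore suffices to consider $B$.

The principal block of $\GL_\ell(q)$ consists of the Lusztig series of the
$\ell$-elements \cite{FS82}. Diagonalisable elements give principal series
characters, which are not killed by $e$. The other elements have order
$\ell^{a+1}$ and give $\ell^{a-1}(\ell-1)$ cuspidal characters of defect $a+1$.
These are non-trivial on the central subgroup of order $\ell$. Each is fixed by
exactly $\ell$ of the $\ell^a$ linear characters in the block, and so has $\ell$
constituents on $\SL_\ell(q)$. This gives $\ell(\ell-1)$ cuspidal characters of
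$\SL_\ell(q)$, of defect~$2$, and none for the two projective groups.

The principal block of $\GL_\ell(q)$ has $|\Irr(\fS_\ell)|=l(k\fS_\ell)+1$ simple
modules, so exactly one is killed by $e$. Cuspidal characters remain irreducible
modulo $\ell$ \cite{Ja86}, so this module is the reduction of any of them. Hence
it also has $\ell$ constituents on $\SL_\ell(q)$, permuted regularly by the
diagonal automorphisms. Factoring out the centre does not change the simple
modules of the principal block.

As $C_H(S)\le L$, the block $B$ is the only one covering the principal block of
$L$. The group $\langle\sigma\rangle$ permutes the above characters freely, since
it does so with their central characters. It fixes one of the above simple
modules and permutes the others, if any, regularly. The table now follows by
Clifford theory.
\end{proof}

\begin{lem}   \label{lem:tree}
 Let $\Lambda$ be an indecomposable symmetric order such that
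 $k\otimes\Lambda$ has $\ell-1$ simple modules, Cartan determinant $\ell$ and a
 centre of dimension $\ell$. Then $\Lambda$ has $\ell$ irreducible characters,
 all of the same defect, and their reductions generate the Grothendieck group
 of $k\otimes\Lambda$.
\end{lem}

\begin{proof}
Let $\Delta$ be the decomposition matrix. It has at most $\ell$ rows, as
$k\otimes Z(\Lambda)$ embeds in $Z(k\otimes\Lambda)$. It has more than $\ell-1$
rows, as $\det(\Delta^t\Delta)=\ell$ is not a square. The vector $v=(v_\chi)$ of
signed maximal minors satisfies $v\Delta=0$, and $\sum v_\chi^2=\ell$ by the
Cauchy--Binet formula. So these minors are coprime, which gives the last
assertion.

The symmetrising form is integral on primitive idempotents, so
$y=(1/c_\chi)_\chi$ satisfies $y\Delta\in\cO^{\ell-1}$. Hence
$y\in Kv+\cO^\ell$. No entry of $y$ lies in $\cO$, since $\Lambda$ is not a
matrix algebra. So every $v_\chi$ is non-zero, and therefore equal to $\pm1$.
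Thus all entries of $y$ have the same valuation.
\end{proof}

\begin{lem}   \label{lem:principal}
 For each $d$, the number of $\chi\in\Irr^d(\tilde A)$ with $\chi(e)\ne0$ is
 $|\Irr^d(D\rtimes W)|$.
\end{lem}

\begin{proof}
Let $s$ be a symmetrising form of $\Lambda=e_1\tilde Ae_1$. Write
$\Lambda=\bigoplus_{w\in W}\cO Dg_w$, with units $g_w\in\Lambda^w$ lifting $w$.
For $\theta\in\Irr(D)$, with idempotent $i_\theta\in KD$ and stabiliser
$W_\theta$, set
$$\Lambda_\theta:=i_\theta\Lambda i_\theta
  =\bigoplus_{w\in W_\theta}\cO\,i_\theta g_w.$$
Then $k\otimes\Lambda_\theta\cong kW_\theta$, and $K\otimes\Lambda$ is Morita
equivalent to the product of the $K\otimes\Lambda_\theta$ over the $W$-orbits of
$\theta$. The dual of the lattice $\Lambda_\theta$ with respect to $s$ is
$\Lambda\cap K\Lambda_\theta=|D|\Lambda_\theta$. So $|D|s$ is a symmetrising
form of $\Lambda_\theta$, and defects in $\tilde A$ exceed those in
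$\Lambda_\theta$ by $\nu_\ell(|D|)$.

A block of defect zero of $kW_\theta$ lifts to a matrix algebra, and gives one
character of defect $\nu_\ell(|D|)$. For the other blocks we may assume that
$U\le W_\theta$. Either $\theta$ is fixed by $\fS_\ell$, or the $U$-fixed
characters form a group of order $\ell$ whose non-trivial elements are permuted
transitively by the scalars in $V_0$. In both cases $N_{W_\theta}(U)$ induces
all automorphisms of $U$. Moreover $C_{W_\theta}(U)$ is the product of $U$ and a
group of scalars. By Brauer's theory of blocks of defect one, every block of
$kW_\theta$ of positive defect has $\ell-1$ simple modules, $\ell$ characters
and Cartan determinant $\ell$.

By Lemma~\ref{lem:tree}, the corresponding block of $\Lambda_\theta$ gives
$\ell$ characters of $\tilde A$ of equal defect. It remains to show that this
defect is $\nu_\ell(|S|)$. The block of $kW_\theta$ has maximal defect, so it has
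a simple module of $\ell'$-dimension. Hence one of the $\ell$ characters $\phi$
of $\Lambda_\theta$ has $\ell'$-degree. Let $N$ be an $\tilde A$-lattice affording
the corresponding character $\chi$. Since $\Br_D(1-e)=0$, the rank of $(1-e)N$
is divisible by $\ell$. Thus
$$\chi(1)\equiv\chi(e)=|V:V_1|\,|W:W_\theta|\,\phi(1)\not\equiv0\pmod\ell.$$
Multiplication by $c_\chi$ on $N$ factors through a free $\cO S$-module. Taking
traces gives $c_\chi\chi(1)\in|S|\cO$. On the other hand $|S|\in c_\chi\cO$,
because $\tilde A$ is separable over $\cO S$. So $c_\chi\cO=|S|\cO$.
\end{proof}

\begin{prop}   \label{prop:weights}
 For $\cF=\cF_L(W)$ we have $l(A)=\bw(\cF)$, and $|\Irr^d(A)|=\bm(\cF,d)$ for
 all $d$.
\end{prop}

\begin{proof}
Write $z(G)$ for the number of projective simple $kG$-modules. Then $\bw(\cF)$
is the sum of the $z(\Out_\cF(P))$ over the classes of centric radical subgroups
$P$. The groups $D$ and $S$ contribute $z(W)+(\ell-1)^2$, which equals $l(kW)$
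by Brauer's theory. By \eqref{eq:A} this is the number of simple modules not
killed by $e$. Since $z(\GL_2(\ell))=\ell-1$ and $z(\SL_2(\ell))=1$, the
contribution of $\cE$ is the fourth column of Table~\ref{tab}. So the first
equality follows from Lemma~\ref{lem:cusp}.

Recall from \cite{KLLS19} that $\bm(\cF,d)$ is the sum, over the same classes, of
$$\bw_P(\cF,d)=\sum_{\gamma}(-1)^{|\gamma|}
  \sum_{\psi\in\Irr^d(P)/I(\gamma)}z(I(\gamma,\psi)).$$
Here $\gamma$ runs over the classes of normal chains of $\ell$-subgroups of
$\Out_\cF(P)$ starting at $1$, and $I$ denotes stabilisers.

We claim that $S$ and $D$ together contribute $|\Irr^d(D\rtimes W)|$. Only two
values of $d$ occur. For $d=\nu_\ell(|S|)$ the contribution is the number of
characters of $\ell'$-degree of $D\rtimes V_0$. By Brauer's theory for the groups
$W_\theta$, this equals the corresponding number for $D\rtimes W$. For
$d=\nu_\ell(|D|)$, induction from $D$ to $S$ cancels $\bw_S$ against the term of
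the chain $1<U$ in $\bw_D$, as in \cite[Lemma~7.19]{KMS}. What remains is the sum
of the $z(W_\theta)$ over the orbits of $\theta$, proving the claim.

Now let $E\in\cE$. There are two classes of chains, with stabilisers
$\Out_H(E)$ and a Borel subgroup. The linear characters of $E$ form the product
of a trivial module and the natural module for $\SL_2(\ell)$. The first chain
contributes only at the zero vector of the natural module, through the
extensions of the Steinberg character. The second contributes the same number,
with the opposite sign, at the vectors outside the line fixed by the Borel
subgroup. So the linear characters contribute zero.

The non-linear characters of $E$ are determined by their central characters.
They are fixed by $\SL_2(\ell)$ and permuted freely by $\Out_H(E)/\SL_2(\ell)$,
so each orbit contributes~$1$. This gives $1+(\ell-1)$ at $d=2$ for
$\SL_\ell(q)$, and $\ell^{a-1}$ at $d=a+1$ for $\GL_\ell(q)$. These are the
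entries in the last column of Table~\ref{tab}. The second equality now follows
from Lemmas~\ref{lem:cusp} and~\ref{lem:principal}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Aguad\'e groups and the general case}   \label{sec:end}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{thm2}}   \label{subsec:Aguade}
The first assertion is Propositions~\ref{prop:model} and~\ref{prop:weights}. Now
let $X$ have Weyl group $W=G_{29}$, $G_{31}$ or $G_{34}$, with $\ell=5$, $5$ or
$7$ respectively, and let $L=\SL_\ell(q)$. By \cite[\S10]{BM07} (see also
\cite[Lemma~8.2]{KMS}), $\cF=\cF(X(q))$ is a fusion system on $S$ containing
$\cF_S(L)$, with $\Aut_\cF(D)=W$ and $|\Out_\cF(S)|=(\ell-1)^2$. Its centric
radical subgroups are $S$, $D$ and the members of $\cE$. The centre of $W$
consists of the scalars of order dividing $\ell-1$. Hence $V\le W$, and $W$ is
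allowable.

By Alperin's fusion theorem and a Frattini argument, $\cF$ is generated by
$N_\cF(D)$ and the groups $\Aut_L(E)=C_{\Aut(E)}(Z(E))$. This collection of groups
is preserved by all automorphisms of $S$. The constrained system $N_\cF(D)$ is
realised by an extension of $D$ by $W$ \cite[Thm.~III.5.10]{AKO11}. The extension
splits by Gasch\"utz's theorem, since $S$ splits over $D$. So
$\cF\cong\cF_L(W)$, which gives the second assertion.\qed
\medskip

In this case $V_1=V$ and $C=B$, so Lemma~\ref{lem:trivial} gives
$\eps:\tilde A\to k$. It is non-zero on $H$ and on the elements $g_w$. Together
with \eqref{eq:A}, this shows that $\tilde A$ satisfies the hypotheses of
Lemma~\ref{lem:ext}. Also $\eps(j)=1$. By Morita equivalence, $A$ has a
one-dimensional module whose Ext-algebra is the ring of $\cF$-stable elements.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{thm1}}
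By \cite[Thm.~5.8]{BLO03}, $H^*(\twt X(q);k)$ is the ring of $\cF$-stable
elements in $H^*(S,k)$. By \cite{BM07} (see \cite[Thm.~3.4]{KMS}), we have
$\twt X(q)\simeq X'(q')$ with $X'$ simply connected and $q'\equiv1\pmod\ell$,
and this space depends on $q'$ only through $a=\nu_\ell(q'-1)$.

The group $X'$ is a product of simple ones \cite{AGMV}. The tensor product of
block models is a block model for the product of the fusion systems. For (B3)
here, note that a centric subgroup $P$ has centric projections $P_1,P_2$, and
that $Z(P)=Z(P_1)\times Z(P_2)$. The invariants $l$ and $\bw$ are
multiplicative, as are the Ext-algebras. So we may assume that $X$ is simple and
$\tau=1$, and choose any $q$ with $\nu_\ell(q-1)=a$.

We now go through the irreducible $\ZZ_\ell$-reflection groups $W$, as listed in
\cite[\S2.1]{KMS}. If $\ell\nmid|W|$, then $\cF=\cF_S(S\rtimes W)$, and we take
$A=\cO[S\rtimes W]$. If $W$ is rational, then $\cF$ is the fusion system of a
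finite reductive group. If $W=G_{12}$ and $\ell=3$, then it is that of a finite
group of type ${}^2F_4$ \cite[\S10]{BM07}. In these two cases we take the
principal block, for which $l(A)=\bw(\cF)$ by \cite[Cor.~4.3]{KMS} or
\cite{Op26}. The groups $G(m,r,n)$ with $n\ge\ell$ are covered by
Propositions~\ref{prop:GGr model} and~\ref{prop:GGr count}. The remaining groups
$G_{29}$, $G_{31}$ and $G_{34}$ were treated in
Section~\ref{subsec:Aguade}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
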